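\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Two Stability Exponents near Black Hole Critical Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gour and Medved argued that thermal fluctuations destabilize a static black hole once its area $A$ is within order $A^{2/3}$ of a critical value. In this letter, we replace their criterion by the height of the free energy barrier, whose leading term we compute for any number of fluctuating charges and soft modes. We then classify all grand canonical critical points of Kerr-AdS black holes in every dimension, of their charged Kaluza-Klein extensions, of the static multi-charge black holes of gauged supergravity, and of Kerr-Newman-AdS$_4$ with subluminal rotation. Exactly two exponents occur. The unstable zone has width $A^{2/3}$ except where precisely two charges become critical together, and there it narrows to $A^{1/2}$. The coefficients and the logarithmic entropy corrections are obtained in every case.
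\end{abstract}

A black hole in a heat bath is a large but finite system, whose size is measured by the entropy $S=A/4G$ \cite{bh}. Its thermal fluctuations are ordinarily a small effect, seen as a logarithmic correction to $S$. They become important near a \emph{critical point}, by which we mean a state on the boundary of local thermodynamic stability. One would like to know how much of the classically stable region survives them.

Gour and Medved \cite{GM} addressed this for the static black holes of Einstein-Maxwell theory. They postulated that the Gaussian fluctuation $\Delta S$ must be smaller than the deviation $\varepsilon=|S-S_c|$ from the critical entropy. This gave $\varepsilon\gtrsim S^{2/3}$, both at the minimal temperature of an anti-de Sitter (AdS) black hole \cite{HP} and at the Davies point of a charged one \cite{dav}.\footnote{The former is called the Hawking-Page point in \cite{GM}, but it lies below the first-order transition. We set $\hbar=c=k_B=1$ and take the AdS radius as the unit of length.} At the edge of stability, the correction to the entropy was $\frac23\ln S$.

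Much has since been learned about a single soft variable. The minimal temperature of Schwarzschild-AdS$_5$ is a fold, described by an Airy function \cite{AGLW}, and a similar analysis exists for Kerr-AdS$_5$ \cite{LLT}. Quartic critical points and critical slowing down have also been studied \cite{AC,HAP}. With several charges, the stability boundary of static black holes has been located \cite{CG1,GMi,Yam,rec}. For planar horizons, Cveti\v{c} and Gubser \cite{CG2} found fold behavior at generic boundary points in the cases they examined, and several zero modes at equal charges. To our knowledge, neither the width of the unstable zone at such multi-charge points nor a complete list of the possible degeneracies has been obtained. We supply both, and we allow for rotation.

We begin by restating the ensemble of \cite{GM} and deriving a general formula for the barrier. We then introduce a mass formula that treats charges and spins together, and go through its critical points case by case. Finally, we return to the question of how close a black hole can come to each of them.

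Let $k$ quantum numbers fluctuate: the area, and $k-1$ charges or angular momenta $Q_i$ with potentials $\Phi_i$. Write $x=(S,Q_i)/N$, where $N$ is large, and suppose that $M/N$ is a smooth function of $x$. Each level has degeneracy $e^S$. Its weight relative to the equilibrium state $x_0$ is therefore $e^{-Nf}$, where
\be
Nf(\xi)=\frac1T\Big[M-TS-\sum_i\Phi_iQ_i\Big]_{x_0}^{x_0+\xi}.
\ee
Both $f$ and its gradient vanish at $\xi=0$. Let $H$ be its Hessian there. The state is locally stable if $H>0$, and its Gaussian fluctuations then have covariance $(NH)^{-1}$. It is critical if $H$ is non-negative and singular. We define the \emph{barrier}
\be
B=N\inf_{\rm paths}\ \max_{\rm path}f ,
\ee
over continuous paths from $\xi=0$ to a state with $f<0$.

Consider a smooth family of equilibria that becomes critical at $\delta=0$, so that $H=H_0+\delta H_1+O(\delta^2)$. Let $K$ be the kernel of $H_0$, of dimension $r\geq1$. We assume that the approach is \emph{transversal}: $H_1>0$ on $K$ or, equivalently, the least eigenvalue of $H$ is positive and of order $\delta$. Let $C$ and $D$ be the third and fourth derivatives of $f$ at $\delta=\xi=0$. Put $|u|^2=H_1(u,u)$ for $u\in K$, and define
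\begin{align}
g_3&=\max_{|u|=1}C(u,u,u),\\
g_4&=\max_{|u|=1}\Big\{-\tfrac1{24}D(u,u,u,u)-\tfrac12\min_{w\in K^\perp}\big[H_0(w,w)+C(u,u,w)\big]\Big\}.
\end{align}
Our first result is that, as $\delta\downarrow0$,
\be
B\simeq\frac{2N\delta^3}{3g_3^2}\quad\text{if }g_3>0,\qquad\qquad
B\simeq\frac{N\delta^2}{16g_4}\quad\text{if }g_3=0,\ g_4>0,
\label{gen}
\ee
while $B/N\delta^2\to\infty$ in the remaining case. (The symbol $\simeq$ means that the ratio tends to one.)

To prove this, take $u\in K$ and $w\in K^\perp$. If $g_3>0$, set $\xi=\delta u+\delta^{3/2}w$ and $n=3$. Otherwise $C$ vanishes on $K$, and we set $\xi=\delta^{1/2}u+\delta w$ and $n=2$. Since $H_0$ annihilates $K$, Taylor's theorem shows that $\delta^{-n}f$ converges, with two derivatives and uniformly on compact sets, to
\be
f_*=\tfrac12|u|^2+\tfrac12H_0(w,w)+
\begin{cases}\frac16C(u,u,u),&n=3,\\[2pt]
\frac12C(u,u,w)+\frac1{24}D(u,u,u,u),&n=2.\end{cases}
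\ee
If $w_u$ minimizes $f_*$ at fixed $u$, then
\be
f_*\geq V(|u|)+\tfrac12H_0(w-w_u,w-w_u),
\label{low}
\ee
where $V(t)=\frac12t^2-\frac16g_3t^3$ or $V(t)=\frac12t^2-g_4t^4$, respectively. Equality holds along some ray in $K$. In the two cases of Eq.~(\ref{gen}), $V$ rises to a maximum $V_*$ at some $t_*$ and later turns negative, with $V_*=2/(3g_3^2)$ or $1/(16g_4)$. Following the ray with $w=w_u$ gives $B\leq N\delta^n[V_*+o(1)]$.

For the opposite bound, let $U$ be the compact set on which $|u|\leq t_*$ and $H_0(w-w_u,w-w_u)\leq2V_*$. By Eq.~(\ref{low}), $f_*\geq V_*$ on its boundary. Within $U$, the only zero of $f_*$ is the non-degenerate minimum at the origin. The convergence with two derivatives then shows that, for small $\delta$, the function $\delta^{-n}f$ lies between positive multiples of $|u|^2+H_0(w,w)$ on $U$. A path to $f<0$ must therefore leave $U$, so $B\geq N\delta^n[V_*-o(1)]$. In the remaining case, this lower bound holds with $g_4$ replaced by any positive number. This completes the proof.

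The same estimates show what $B$ measures. In either case of Eq.~(\ref{gen}), let the \emph{well} $W$ be the component of $\{Nf<B/2\}$ that contains the equilibrium. For small $\delta$ it lies in $U$, and it contains a fixed ball in the variables $(u,w)$. Also $\delta^{-n}H(\xi,\xi)\to|u|^2+H_0(w,w)$. Hence $f$ is comparable to $H(\xi,\xi)$ on $W$, and
\be
\{NH(\xi,\xi)<c_1B\}\subset W\subset\{NH(\xi,\xi)<c_2B\}
\ee
for some positive constants. \emph{A Gaussian fluctuation thus stays in the well with probability tending to one if and only if $B\to\infty$.} The edge of stability is $B\sim1$.

Now let the levels form a lattice of spacing $\sim1/N$ in $x$, as for evenly spaced area and charges, and let $B$ be bounded below. Every width of $W$ is at least of order $N^{-1/2}$, so sums are comparable to integrals. It follows that $Z=\sum_We^{-Nf}$ is of order $N^k(\det NH)^{-1/2}\sim N^{k/2}\delta^{-r/2}$, and that $\langle Nf\rangle=O(1)$. The entropy of the ensemble in the well is
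\be
S_G=\langle S\rangle+\ln Z+\langle Nf\rangle=\langle S\rangle+\tfrac k2\ln N-\tfrac r2\ln\delta+O(1).
\ee
At the edge of stability, the prefactor $b$ of $\ln S$ is therefore
\be
b=\frac k2+\frac r6\quad(B\propto\delta^3),\qquad\qquad b=\frac k2+\frac r4\quad(B\propto\delta^2).
\label{pref}
\ee

For a single variable, put $\kappa=S^2|T''(S)|/T$ at the critical point, and suppose that $\kappa\neq0$. Then $(\Delta S)^2\simeq S^2/\kappa\varepsilon$, and Eq.~(\ref{gen}) reads
\be
B\simeq\frac23\,\kappa\,\frac{\varepsilon^3}{S^2}\simeq\frac23\Big(\frac{\varepsilon}{\Delta S}\Big)^2 .
\label{one}
\ee
This recovers the postulate of \cite{GM}, together with $b=2/3$. With several variables, the area need not take part in the soft modes, and we shall see that the postulate can fail.

Let us now turn to AdS black holes in $d\geq4$ dimensions. We take $N$ to be the entropy of a horizon of unit radius, and write $s=S/N$ and $\tau=2\pi T$. Introduce \emph{channels} $i$, with weights $\nu_i>0$ that sum to $d-2$. There are three kinds:
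charge channels, which share a common weight $\nu$ and have $\eta_i=1$;
spin channels, which have weight $1$ and $\eta_i=-1$;
and at most one neutral channel.
The charges and angular momenta are normalized as $Q_i=N\nu_ij_i/2\pi$, and the neutral channel has $j_i=\Phi_i=0$. We claim that the black holes listed below obey
\be
\frac{4\pi M}{N}=\min_{\prod\ell_i^{\nu_i}=s}\ \sum_i\nu_i\Big[s\Big(\ell_i+\frac1{\ell_i}\Big)+\frac{j_i^2\,\ell_i^{\eta_i}}{s}\Big],\qquad \ell_i>0 .
\label{mass}
\ee

The sum is strictly convex and coercive in the $\ln\ell_i$, so its only constrained stationary point is the minimum. Each bracket consists of a term proportional to $\ell_i$ and one proportional to $1/\ell_i$. Their product is $s^2+j_i^2$, and stationarity says that their difference, $2sy$, is independent of $i$. Write $y=\frac12(R-R^{-1})$ with $R>0$, and $\mu=\frac12s(R+R^{-1})$. The two terms are then $e_i\pm sy$, where $e_i=(\mu^2+j_i^2)^{1/2}$. So Eq.~(\ref{mass}) is equivalent to
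\be
\frac{2\pi M}{N}=\sum_i\nu_ie_i,\qquad s=\prod_i\ell_i^{\nu_i},\qquad
\ell_i=\begin{cases}s/(e_i-sy)&\text{(charge)},\\ (e_i+sy)/s&\text{(spin)},\\ R&\text{(neutral)}.\end{cases}
\label{par}
\ee

The first family consists of the static black holes \cite{CG1,static}. Reissner-Nordstrom-AdS has one charge, with $\nu=d-2$. The gauged supergravity solutions in $d=4,5,6,7$ have $4,3,2,2$ charges, with $\nu=\frac12,1,\frac32,2$. Any remaining weight is neutral. With ${\cal H}=\prod_i(1+q_i/r_+^{d-3})^{2\nu_i/(d-3)}$, the horizon condition and the thermodynamic quantities are
\begin{gather}
2\mu=r_+^{d-3}(1+r_+^2{\cal H}),\qquad s=r_+^{d-2}{\cal H}^{1/2},\notag\\
j_i^2=q_i(q_i+2\mu),\qquad 2\pi M/N=\sum_i\nu_i(\mu+q_i).
\end{gather}
These satisfy Eq.~(\ref{par}) with $R=r_+{\cal H}^{1/2}$, $e_i=\mu+q_i$ and $\ell_i=R/(1+q_i/r_+^{d-3})$.

The second family is Wu's Kaluza-Klein-AdS black hole \cite{Wu}, which has one charge and $l$ independent spins in $d=2l+1+\theta$ dimensions, where $\theta=0$ or $1$. Its parameters are $\mu$, $c\geq1$ and $|a_i|<1$. With $\chi_i=1-a_i^2$ and $z=1-(c^2-1)r_+^2$, one has
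\begin{gather}
\frac{2\pi M}{N}=\mu\Big[c^2\Big(\sum_{i=1}^l\frac2{\chi_i}+\theta-2\Big)+1\Big],\qquad j_Q^2=4\mu^2c^2(c^2-1),\notag\\
j_i=\frac{2\mu c\,a_i}{\chi_i}\sqrt{1+(c^2-1)a_i^2},\qquad
s=\frac{c\,r_+^{\theta-1}}{\sqrt z}\prod_{i=1}^l\frac{r_+^2+a_i^2}{\chi_i}=\frac{2\mu c\,r_+\sqrt z}{1+r_+^2}.
\end{gather}
Give the charge the weight $(d-3)/2$ and the neutral channel the weight $\theta/2$. Then Eq.~(\ref{par}) holds with $R=cr_+/\sqrt z$ and
\be
e_Q=\mu(2c^2-1),\quad e_i=\mu\Big(1+\frac{2c^2a_i^2}{\chi_i}\Big),\quad
\ell_Q=\frac{r_+^2}{R},\quad \ell_i=\frac{R\,(r_+^2+a_i^2)}{\chi_ir_+^2}.
\ee
The general Kerr-AdS black hole \cite{GPP} is the case $c=1$, with the charge channel counted as neutral. In both families, the values of $(\mu,R,e_i)$ and the signs of the $j_i$ determine the parameters of the solution, so $(s,j_i)$ are independent variables.

Completing the square in each $j_i$, we obtain
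\be
\frac{2\pi}{N}\Big(M-TS-\sum_i\Phi_iQ_i\Big)=\min_{\prod\ell_i^{\nu_i}=s}\Big\{F(\ell)+\sum_i\frac{\nu_i\ell_i^{\eta_i}}{2s}\big(j_i-\Phi_is\,\ell_i^{-\eta_i}\big)^2\Big\},
\ee
where
\be
F=s\Big(\sum_i\nu_i\phi_i-\tau\Big),\qquad \phi_i=\tfrac12\big(\ell_i+\ell_i^{-1}-\Phi_i^2\ell_i^{-\eta_i}\big).
\ee
Regard $F$ as a function of unconstrained $\ell_i$, with $s=\prod\ell_i^{\nu_i}$. The true free energy and $F$ are both partial minima of the expression in braces, each with a unique, smooth and non-degenerate minimizer. A path in either landscape therefore maps to a path in the other that is nowhere higher, and the two barriers are \emph{equal}. Their Hessians are Schur complements of one matrix with respect to positive blocks. Hence they also agree on stability, on $r$ and on transversality, and we may work with $F$.

At an equilibrium, $\partial\phi_i/\partial\ln\ell_i$ has the common value $y$. Denoting the value of $\phi_i$ by $\rho_i$, we find
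\be
\tau=y+\sum_i\nu_i\rho_i,\qquad \rho_i^2=y^2+1-\Phi_i^2 .
\label{eq}
\ee
Moreover,
\be
\rho_i+y=\ell_i>0\quad\text{(charge)},\qquad \rho_i-y=\ell_i^{-1}>0\quad\text{(spin)},
\label{sign}
\ee
and both relations hold for the neutral channel. Let $t_i$ be the displacement of $\ln\ell_i$, and let $\sigma=\sum\nu_it_i$ be that of $\ln S$. Then $Nf=(S/\tau){\cal F}$, with the exact expression
\be
{\cal F}=y+e^\sigma\Big[-y+\sum_i\nu_i\big(y\sinh t_i+\rho_i(\cosh t_i-1)\big)\Big].
\label{land}
\ee
We apply Eq.~(\ref{gen}) to ${\cal F}$, with $S/\tau$ in place of $N$. Its second and third derivatives are
\begin{align}
H(t,t)&=y\sigma^2+\sum_i\nu_i\rho_it_i^2,\label{hess}\\
C(t,t,t)&=2y\sigma^3+3\sigma\sum_i\nu_i\rho_it_i^2+y\sum_i\nu_it_i^3 .
\end{align}
Each critical point will be approached at fixed potentials, with $\delta=\ln(S/S_c)$.

Suppose first that no $\rho_i$ vanishes. A null vector of $H$ obeys $\rho_it_i=-y\sigma$. So $K$ is spanned by
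\be
p_i=-y/\rho_i,\qquad\text{with}\qquad\sum_i\nu_ip_i=1 .
\label{null}
\ee
At fixed potentials, Eqs.~(\ref{eq}) and (\ref{sign}) give $d\rho_i=-p_i\,dy$ and $d\ln\ell_i=dy/\rho_i$. Hence $dy=-y\,d\delta$ at the critical point, and
\be
H_1(p,p)=C(p,p,p)=-y\Big(1-\sum_i\nu_ip_i^3\Big),\qquad \tau=-y\Big(\sum_i\frac{\nu_i}{p_i}-1\Big).
\label{two}
\ee
If both quantities are positive, the point is a fold, and Eq.~(\ref{gen}) gives $B\simeq\frac23\kappa\varepsilon^3/S^2$ with
\be
\kappa=\frac{1-\sum_i\nu_ip_i^3}{\sum_i\nu_i/p_i-1}.
\label{kap}
\ee

We can now list the critical points. Cases {\it i}--{\it iv} exhaust those of Eq.~(\ref{mass}), and the last two cases cover further black holes.

{\bf (i) $y\leq0$}: If $y=0$, then every $\rho_i$ is positive by Eq.~(\ref{sign}), and $H>0$. If $y<0$, the diagonal entries of $H\geq0$ require $\rho_i\geq\nu_i|y|$, so every $p_i$ is positive. We also have $p_i<1$. For charge and neutral channels, this is Eq.~(\ref{sign}). For a spin channel it follows from Eq.~(\ref{null}), since its weight is $1$ and there is at least one other channel. Thus $\sum\nu_ip_i^3<1<\sum\nu_i/p_i$, and the point is a fold with the coefficient (\ref{kap}).

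{\bf (ii) $y>0$ and some $\rho_1<0$}: By Eq.~(\ref{sign}), channel $1$ is a charge channel and $|\rho_1|<y$, while spin and neutral channels have $\rho_i>y$. For any other charge channel, testing $H\geq0$ on $t_i=-t_1$ gives $\rho_i\geq|\rho_1|$. Hence $p_1>1$, and $-p_1\leq p_i<0$ for $i\neq1$. Equation (\ref{null}) becomes $\nu p_1=1+\sum_{i\neq1}\nu_i|p_i|$. Multiplying and dividing it by $p_1^2$, we find
\be
\nu p_1^3>1+\sum_{i\neq1}\nu_i|p_i|^3,\qquad \frac{\nu}{p_1}<1+\sum_{i\neq1}\frac{\nu_i}{|p_i|}.
\ee
Both quantities in Eq.~(\ref{two}) are again positive, and the point is a fold with the coefficient (\ref{kap}).

{\bf (iii) $y>0$, all $\rho_i\geq0$, and $h\geq3$ of them zero}: Whenever $y>0$ and all $\rho_i\geq0$, the $h$ channels with $\rho_i=0$ are charge channels. The kernel consists of the vectors supported on them with $\sigma=0$. So the state is critical exactly when $h\geq2$, and then $r=h-1$.

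At fixed potentials, these channels have $\rho_i^2=y^2-y_c^2$. Stability requires $\rho_i+\rho_j>0$, so they share one positive value $\rho$. The other $\ell_i$ change only at order $\rho^2$, and $\delta=h\nu\rho/y+O(\rho^2)$. On $K$, therefore,
\be
H_1(u,u)=\frac yh\sum_iu_i^2,\qquad C(u,u,u)=y\nu\sum_iu_i^3 .
\label{ker}
\ee
At an extremum of $\sum u_i^3$ subject to $\sum u_i=0$ and $\sum u_i^2=1$, the $u_i$ take two values. If $m$ of them are positive, the sum is $(h-2m)/\sqrt{hm(h-m)}$, which is largest for $m=1$. For $h\geq3$ we conclude that $g_3>0$, and that $B\simeq\frac23\kappa\varepsilon^3/S^2$ with
\be
\kappa=\frac y\tau\,\frac{h-1}{\nu^2h^2(h-2)^2}.
\label{kap3}
\ee

{\bf (iv) $y>0$, all $\rho_i\geq0$, and exactly two of them zero}: The kernel is now spanned by $u=(1,-1,0,\dots)$, and Eq.~(\ref{ker}) gives $H_1(u,u)=y$ and $g_3=0$. At the critical point, Eq.~(\ref{land}) vanishes identically along $u$, so $D(u,u,u,u)=0$. The barrier comes entirely from the coupling to the stiff modes. Using $\sigma$ and the $w_i$ with $i>2$ as coordinates for $w$, we have
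\be
H_0(w,w)+C(u,u,w)=y(\sigma^2+\sigma)+\sum_{i>2}\nu_i(\rho_iw_i^2-yw_i).
\ee
The minimum is $-\frac14y\,(1+y\sum_{i>2}\nu_i/\rho_i)$. After normalizing $u$, we get $g_4=(1+y\sum_{i>2}\nu_i/\rho_i)/8y>0$, and so
\be
B\simeq\frac{y}{2\tau\big(1+y\sum_{i>2}\nu_i/\rho_i\big)}\ \frac{\varepsilon^2}{S}.
\label{half}
\ee

{\bf (v) Kerr-Newman-AdS$_4$ with $|\Omega|<1$}: This black hole needs a separate calculation, with notation local to this case. For $G=1$, its mass is given by \cite{CCK}
\be
M^2=\frac{(s+s^2+Q^2)^2}{4s}+\frac{1+s}{s}J^2 ,
\ee
and $M$ has a positive Hessian in $(Q,J)$. As before, we may minimize over these variables without changing the barrier. The minimum of $M-\Phi Q-\Omega J$ is $E=\frac12(E_0-\Phi^2E_1)$, where
\be
E_0=\sqrt{s(1+s)(1+\omega s)},\qquad E_1=\sqrt{\frac{s(1+s)}{1+\omega s}},\qquad\omega=1-\Omega^2 .
\ee
Put $u=s/(1+s)$, $v=\omega s/(1+\omega s)$, $a=1+u$ and $w=(1-u)^2$. Then $a>2v>0$ and $a^2>w$. Differentiation gives
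\begin{align}
\frac{2sE_0'}{E_0}&=a+v,&\frac{2sE_1'}{E_1}&=a-v,\notag\\
-\frac{4s^2E_0''}{E_0}&=w-2av+v^2,&-\frac{4s^2E_1''}{E_1}&=w+2av-3v^2>0,\\
\frac{8s^3E_0'''}{3E_0}&=(w-v^2)(a-v),&\frac{8s^3E_1'''}{3E_1}&=w(a+v)+3av^2-5v^3.\notag
\end{align}
The temperature is $E'/\pi$, and a critical point has $E''=0$. Using this condition to eliminate $\Phi^2$, we obtain
\be
\kappa=\frac{s^2E'''}{E'}=\frac34\,\frac{w\,[a^2-w+(a-2v)^2]+v^2\,[2a(a-2v)+v^2]}{w+2a(a-v)-v^2}>0 .
\ee
Every critical point is therefore a fold, and Eq.~(\ref{one}) applies.

{\bf (vi) Fixed charge and no cosmological constant}: Here $T$ is a difference of multiples of $r_+^{-1}$ and $r_+^{-(2d-5)}$, and $S\propto r_+^{d-2}$. At the Davies point, where $T$ is maximal, Eq.~(\ref{one}) holds with $\kappa=(2d-5)/(d-2)^2$.

We are now able to answer three questions left open by \cite{GM}. Is the exponent $2/3$ universal? Which black hole comes closest to its minimal temperature? And does comparing $\Delta S$ with $\varepsilon$ always detect the instability?

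The answer to the first is no, and the exceptions are known completely within these families. Setting $B\sim1$, we have proved that
\be
\varepsilon\sim S^{1/2}\quad\text{in case {\it iv}},\qquad\qquad\varepsilon\sim S^{2/3}\quad\text{in every other case}.
\ee
The signs of $g_3$ and $g_4$ depend only on the critical point. So these exponents hold for any transversal approach along which $dS/d\delta\neq0$.

Case {\it iv} does occur, in each of $d=4,5,6,7$. Switch on two equal potentials $\Phi$ and no others. The remaining channels have total weight $1$ and $\rho_i=\sqrt{1+y^2}$. The critical line is then $\Phi=\frac12(\tau+\tau^{-1})$ with $\tau>1$, and Eq.~(\ref{half}) becomes
\be
B\simeq\frac18\big(1-\tau^{-4}\big)\frac{\varepsilon^2}{S}
\ee
in all four dimensions. Such a black hole is still protected by a barrier of order $S^{1/3}$ at the distance where \cite{GM} would place the instability. Its logarithmic prefactor at the edge of stability is $b=k/2+1/4$.

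For the second question, suppose that Eq.~(\ref{mass}) holds and that all potentials, including the angular velocities, satisfy $|\Phi_i|<1$. Equations (\ref{eq}) and (\ref{sign}) make every $\rho_i$ positive, so only case {\it i} arises. Jensen's inequality, with weights $\nu_i/(d-2)$, gives $\sum\nu_ip_i^3\geq(d-2)^{-2}$ and $\sum\nu_i/p_i\geq(d-2)^2$. Hence
\be
0<\kappa\leq\frac1{(d-2)^2},
\ee
with equality exactly when all $p_i$ agree. Schwarzschild-AdS and Reissner-Nordstrom-AdS attain the bound, and every rotating Kerr-AdS black hole falls strictly below it. To leading order, keeping a barrier $B$ thus requires
\be
\varepsilon\geq\big[\tfrac32(d-2)^2B\big]^{1/3}S^{2/3},
\ee
and the constant is sharp.

For the third question, view Reissner-Nordstrom-AdS in $d=4$ or $5$ as the equal-charge supergravity solution, and let all four or three charges fluctuate. All $\rho_i$ equal some $\rho$, and $\tau=y+(d-2)\rho$. On cooling at fixed $\Phi>1$, the black hole meets $\rho=0$ before it can become extremal. This is the known instability of \cite{CG1,GMi}, and it belongs to case {\it iii} with $\tau=y$. Equations (\ref{kap3}) and (\ref{pref}) give
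\be
B\simeq\frac{\varepsilon^3}{8S^2},\quad b=3\quad(d=4);\qquad\quad
B\simeq\frac{4\varepsilon^3}{27S^2},\quad b=\frac73\quad(d=5).
\ee
On the other hand, $H\geq y\sigma^2$ on the stable side, so the Gaussian variance obeys $(\Delta S)^2\leq\tau S/y$ all the way to the critical point. The condition $\Delta S<\varepsilon$ would thus allow $\varepsilon\sim S^{1/2}$, where the barrier has already fallen to order $S^{-1/2}$. It is the charge differences that destabilize this black hole, and the area gives no warning.

In summary, we have replaced the stability postulate of \cite{GM} by a barrier that can be computed for any number of soft modes. For the rotating and multi-charge AdS black holes considered here, every grand canonical critical point is surrounded by an unstable zone of width $A^{2/3}$ or $A^{1/2}$. The narrower zone occurs exactly when two charges, and no more, become critical together.

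These statements concern fluctuations of the area and of commuting conserved charges, with the classical mass formula. Cases {\it ii}--{\it iv} involve a potential larger than one, and there charged hair or brane emission may provide other decay routes. We have not classified the ensembles with some charges held fixed, which contain non-transversal points of van der Waals type. Nor have we revisited the Planck-scale estimate of \cite{GM} at extremality, where quantum corrections to the density of states are now known to be large \cite{IT}.

\section*{Acknowledgments}

The separation into soft and stiff modes behind Eq.~(\ref{gen}) is the standard one of Landau theory and singularity theory \cite{AGV}. The idea of minimizing over auxiliary horizon variables in Eq.~(\ref{mass}) is adapted from the attractor mechanism \cite{FGK}. Other mass formulas for charged and rotating AdS black holes appear in \cite{CCK,Gao}.

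\end{document}
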